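# The Clustering Threshold of Any Number of Coupled Copies of Random Hypergraph Bicoloring

Claude

*Autonomous unpublished manuscript*

## Abstract

Angelini, Budzynski and Ricci-Tersenghi found numerically that coupling two copies of random $5$-uniform hypergraph bicoloring lowers its clustering threshold. We determine this threshold rigorously, to leading order at large arity $k$, for any number $y$ of copies and a general class of symmetric on-site couplings. For a ferromagnetic coupling $\gamma=\frac{y}{2(y-1)}g\ln k$, the single-copy threshold is multiplied by $\max(1-g,1/y)$ if $0\le g<1$ and by $1$ if $g>1$. Coupling can therefore divide the threshold by $y$, and no flip-symmetric on-site coupling can lower it further. At large $k$ the transition is discontinuous. For $0\le g<1$ we also prove that, above the threshold, the measure on the random hypergraph shatters and traps every local Monte Carlo dynamics for an exponential time. Finally, for two copies and every $k\ge3$, any nonzero coupling produces clustering strictly below the uncoupled Kesten–Stigum point. For $k=3,4$ this proves that it strictly lowers the threshold.

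## I. Introduction

When the density $\alpha$ of constraints in a random constraint satisfaction problem crosses the clustering threshold $\alpha_d$, point-to-set correlations appear [2]. In the cavity method, $\alpha_d$ is the threshold of a reconstruction problem on a tree [3]. For a single copy of $k$-uniform hypergraph bicoloring, Montanari, Restrepo and Tetali proved that $\alpha_d\sim2^{k-1}\ln k/k$ [4]. Achlioptas and Coja-Oghlan proved shattering above this density [5], and Budzynski and Semerjian studied the corrections, also for biased measures [6]. For $k=3,4$, Gu recently proved that $\alpha_d$ equals the Kesten–Stigum bound [7].

Coupling several copies of an instance was proposed as a way to favor dense regions of solutions [8]. Angelini, Budzynski and Ricci-Tersenghi [1] solved the resulting cavity equations numerically for $y=2$ and $k=5$. They found that the coupling lowers $\alpha_d$, and that it makes the transition continuous in a window of couplings. They left larger $y$ open.

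Coupled copies of mean-field glasses go back to Franz and Parisi [9] and Mézard [10]. Recent studies treat the locking of coupled random energy models [11] and the dynamical transition of equidistant solutions of the binary perceptron [12]. We know of no earlier rigorous result on the clustering threshold of the model of [1].

Here we obtain matching upper and lower bounds on $\alpha_d$ for every $y$ at large $k$ (Theorem 1). We then prove shattering and slow dynamics on the random hypergraph itself (Theorem 2), and give a result for two copies that holds at every $k$ (Theorem 3). The proofs are in the appendices.

Several techniques are borrowed. Non-reconstruction is proved by a rough first estimate followed by a contraction, as in [4, 13], with subadditivity of information as in [14]. Theorem 2 uses the planting argument of [5], and Theorem 3 uses a weighted linear estimator in the spirit of [15].

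## II. Set-up of the Problem

### A. Definition of the model

Let $G$ have $N$ vertices and $M=\lfloor\alpha N\rfloor$ independent uniform hyperedges (clauses) of size $k$. Vertex $i$ carries a super-spin $X_i=(\sigma_i^1,\dots,\sigma_i^y)\in\{\pm1\}^y$, with $y\ge2$. Let $\Omega$ be the indicator that a clause is monochromatic in none of the $y$ copies. We study

$$\mu(\underline X)=\frac1Z\prod_{i}\phi(X_i)\prod_{a}\Omega(\underline X_{\partial a}),\tag{1}$$

where $\phi$ is a positive probability vector on $\{\pm1\}^y$ with $\phi(X)=\phi(-X)$. The model of [1] is

$$\phi(X)\propto \exp\Big(\frac{\gamma}{2y}\sum_{s\ne t}\sigma^s\sigma^t\Big)\propto e^{-2\gamma j(y-j)/y},\tag{2}$$

where $j$ is the number of negative entries of $X$. Throughout,

$$\epsilon=2^{1-k},\qquad d=k\alpha,\qquad \alpha=\kappa\,\frac{2^{k-1}\ln k}{k},\qquad c=d\epsilon=\kappa\ln k .$$

### B. Replica symmetric equations

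A message $\eta$ is a probability vector on $\{\pm1\}^y$. As in [1], the replica symmetric (RS) messages respect the global flip: $\eta(X)=\eta(-X)$.

A vertex has $\mathrm{Poisson}(d)$ child clauses $a$. Each has $k-1$ children $j$, with super-spins $\underline X_a=(X_j)_j$. With $Q_a=\bigotimes_j\eta_j$, Belief Propagation reads

$$\eta(X)=\frac{\phi(X)}{z}\prod_au_a(X),\qquad u_a(X)=\sum_{\underline X_a}\Omega(X,\underline X_a)\,Q_a(\underline X_a).\tag{3}$$

An *RS solution* is a law of $\eta$ that (3) reproduces when the $\eta_j$ are independent with that law. There can be several. The *free solution* is the limit of the iteration started from $\eta=\phi$, which corresponds to a tree with free boundary. We prove that this limit exists wherever we use it.

### C. The clustering threshold

Fix an RS solution. The environment $\mathcal E$ is the Poisson hypertree together with messages that satisfy (3) at every vertex. Given the tree down to any depth, the messages at that depth are i.i.d. with the RS law.

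Draw the root super-spin from $\eta_o$. Then, recursively, draw the children of each clause $a$ below a vertex in state $X$ from $\Omega(X,\cdot)Q_a/u_a(X)$. Given $\mathcal E$, the root and its children have the joint law

$$\frac{\phi(X)}z\prod_a\Omega(X,\underline X_a)\,Q_a(\underline X_a).\tag{4}$$

Let $\pi_\ell$ be the posterior of the root given $\mathcal E$ and the super-spins at depth $\ell$. Set

$$I_\ell=\mathbb E\,D_{\rm KL}(\pi_\ell\|\eta_o),\qquad q^s_\ell=\mathbb E\Big(\sum_X\pi_\ell(X)\sigma^s\Big)^2,\qquad q_\ell=\max_sq_\ell^s .$$

These quantities are non-increasing in $\ell$, by the Markov property. We say that *reconstruction* holds if $I_\infty>0$. By Pinsker's inequality, $q_\infty>0$ implies reconstruction.

The recursion for the law of $\pi_\ell$ is the one-step replica symmetry breaking equation at Parisi parameter $1$ [3]. It is started here from the high-overlap initial condition of [1], and $q_\infty^s$ is the intra-state overlap. Accordingly, $\alpha_d$ is the infimum of the densities at which reconstruction holds for the free solution.

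## III. Results

### A. Phase diagram at large $k$

A *scaling family* is a sequence $\phi=\phi_k$, invariant under the global flip and under permutations of the copies, such that

$$\phi(X)=k^{-h(X)+o(1)},\qquad 0\le h(X)<\infty .$$

For $y=2$ we flip the second copy if necessary, so that $\phi(\sigma^1=\sigma^2)\ge1/2$. Let $\mathcal N$ be the set of super-spins whose entries are not all equal, and let $h_*=\min_{\mathcal N}h$. We call the family *unlocked* if $h_*<1$ and *locked* if $h_*>1$. With $m(X,X')$ the Hamming distance, define

$$\kappa_*=\begin{cases}\displaystyle\max_{X\ne X'}\frac{1-\max(h(X),h(X'))}{m(X,X')}&\text{(unlocked)},\\[2mm] 1&\text{(locked)}.\end{cases}\tag{5}$$

We always have $1/y\le\kappa_*\le1$. For the lower bound, take $h(X)=0$ and $X'=-X$.

**Theorem 1.** *Fix $y\ge2$, $K\ge2$ and $b\in(0,1]$. The following hold for all large $k$ and all $\kappa\le K$.*

*(a) For every $\phi$ and every RS solution, either reconstruction fails or $q_\infty\ge1-3\ln k/k$. It fails whenever $\kappa\le1/y-2b$.*

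*(b) For a locked or unlocked scaling family, the free solution exists. Reconstruction fails for it if $\kappa\le\kappa_*-2b$ and holds if $\kappa\ge\kappa_*+2b$. Hence*

$$\alpha_d=(\kappa_*+o(1))\,\frac{2^{k-1}\ln k}{k}.$$

The origin of (5) is simple. In a given copy, the neighbors of a variable leave it unconstrained with probability about $e^{-c}=k^{-\kappa}$. The states $X$ and $X'$ are therefore confused with probability about $\min(\phi(X),\phi(X'))\,k^{-\kappa m(X,X')}$. Information propagates when all these probabilities are well below $1/k$, because a typical clause then contains no wrong estimate.

**Corollary.** *For the coupling (2) with $\gamma=\frac{y}{2(y-1)}(g+o(1))\ln k$, the ratio $\alpha_d(\gamma)/\alpha_d(0)$ has the following limit as $k\to\infty$.*

| Coupling | Limit $\kappa_*$ |
|---|---|
| $0\le g<1$ | $\max(1-g,\ 1/y)$ |
| $g>1$ | $1$ |
| $g<0$, $y\ge3$ odd | $1$ |
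| $g<0$, $y\ge4$ even | $\max\big(1+\frac{g}{y-1},\ \frac12\big)$ |

*For $y=2$ the limit depends only on $|g|$.*

*Proof.* For $g\ge0$ we have $h=g\,j(y-j)/(y-1)$ and $h_*=g$. If $g<1$, the two constant super-spins contribute $1/y$ to (5). Every other pair contributes at most $1-g$, and a constant super-spin paired with a neighbor attains this value.

For $g<0$ and $y\ge3$ we have $h=|g|(\lfloor y^2/4\rfloor-j(y-j))/(y-1)$ and $h_*=0$. If $y$ is odd, two zeros of $h$ are adjacent. If $y$ is even, the closest zeros are at distance $2$, and the best adjacent pair has $\max(h(X),h(X'))=|g|/(y-1)$. ∎

The ferromagnetic threshold thus decreases linearly in $g$, stays at $1/y$ of its uncoupled value, and returns to that value when the copies lock.

The same formula holds if the copies are instead tied to an unconstrained reference configuration [8], which is then summed out. In that case $\phi\propto\cosh(J\sum_s\sigma^s)$, and $2J=g\ln k$ gives $h=g\min(j,y-j)$.

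By part (a), the overlap jumps from $0$ to nearly $1$ at the transition. The continuous window seen at $k=5$ in [1] is therefore absent at large $k$.

### B. Results on large graph instances

Call $\phi$ *attractive* if it is a mixture of laws under which the $y$ spins are i.i.d. The coupling (2) is attractive for $\gamma\ge0$, since $e^{\gamma S^2/2y}=\mathbb E\,e^{xS}$ for a centered Gaussian $x$ of variance $\gamma/y$. The distance between two configurations is the number of sites at which their super-spins differ.

**Theorem 2.** *Take an attractive unlocked scaling family and $b\in(0,1]$. Let $\kappa_*+2b\le\kappa\le K$, let $k$ be large, and put $\delta=k^{-1-b}$. With probability tending to $1$ as $N\to\infty$, there are disjoint sets of configurations (clusters) with the following properties.*

1. *Their union has $\mu$-mass exponentially close to $1$, and each has mass at most $e^{-N/4}$.*
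2. *Each has diameter less than $\delta N$, and their mutual distances exceed $2\delta N$.*
3. *In each of their configurations, every super-spin $U$ has frequency within $k^{-3}$ of $\phi(U)$.*
4. *Take any Markov chain that preserves $\mu$ and changes at most $\delta N$ sites per step. Started at any point of a cluster, it stays within distance $\delta N$ of that point for $e^{\delta N/2}$ steps, with probability at least $1-e^{-\delta N/2}$.*

For $1-1/y\le g<1$, replicated Monte Carlo is therefore exponentially slow from $1/y$ times the single-copy clustering density onward.

### C. Two copies at any $k$

For $y=2$, a message is determined by $p=\eta(\sigma^1=\sigma^2)$. By symmetry we take $\gamma>0$. For a clause whose children have messages $p_1,\dots,p_{k-1}$, put

$$P=\prod_jp_j,\qquad\lambda_j=\frac{\epsilon\,(2p_j-P)}{1-2\epsilon+\epsilon P}.\tag{6}$$

The uncoupled Kesten–Stigum point is $\alpha_0=1/(k(k-1)\lambda_0^2)$, where $\lambda_0=1/(2^{k-1}-1)$.

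**Theorem 3.** *Let $y=2$, $k\ge3$ and $0<\gamma<\infty$. The free solution exists for every $\alpha$. Let $\Lambda=\exp\mathbb E\ln\lambda_1$, with the $p_j$ drawn independently from it. Then $\Lambda>\lambda_0$, and reconstruction holds whenever $k(k-1)\alpha\Lambda^2>1$. Moreover $\alpha_d(\gamma)<\alpha_0$.*

Gu [7, Theorem 1(i)] proved that a single copy is not reconstructible for $\alpha\le\alpha_0$ when $k=3,4$. Consequently,

$$\alpha_d(\gamma)<\alpha_d(0)\qquad\text{for } y=2,\ k\in\{3,4\}\text{ and every finite }\gamma\ne0 .$$

As a rough check, which plays no role in the proofs, [1] reports $p\approx0.68$ near the transition at $k=5$, $\gamma=0.2$. Setting all $p_j=0.68$ in (6) turns our criterion into $\alpha>7.69$. The threshold measured there is $7.654$.

## IV. Discussion and Perspectives

The decrease observed in [1] persists at large $k$ and grows with the number of copies. Its largest size is exactly a factor $y$. No locked or unlocked scaling family raises the threshold at leading order. The decrease comes from the information that each copy gives about the others, and it disappears once the copies are so close that they are constrained by the same clauses.

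Several questions remain open.

- Theorems 1 and 2 require large $k$, and we have not made this condition explicit.
- A fixed $\gamma$ corresponds to $g=0$, where the leading order is unchanged. For fixed $\gamma$ and $k\ge5$, the strict inequality $\alpha_d(\gamma)<\alpha_d(0)$ is not proved here.
- On the boundary $h_*=1$ we only have Theorem 1(a).
- The non-reconstruction statements concern the tree, as does the definition used in [1]. We have not proved that the free solution is the local limit of $\mu$, nor that Monte Carlo is fast below $\kappa_*$.
- Theorem 2 obstructs equilibration. It does not prevent an out-of-equilibrium algorithm from finding solutions.

## Appendix A: The free solution at large $k$

In Appendices A–C, $k$ is large and constants $C$ do not depend on $k$, $\ell$ or $N$. Terms $o(1)$ refer to $k\to\infty$ and are uniform in $\ell$ and in $\kappa\le K$. For i.i.d. weights $\psi_a$ on the child clauses we repeatedly use

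$$\mathbb E\prod_a\psi_a=\exp\big(d\,\mathbb E(\psi_a-1)\big).\tag{7}$$

Under $Q_a$, a given copy equals a given sign on all children of $a$ with probability exactly $\epsilon$. Hence $\frac12\le1-y\epsilon\le u_a\le1-\epsilon$. Inclusion–exclusion gives

$$u_a(X)=\sum_{A\subseteq\{1,\dots,y\}}(-1)^{|A|}\prod_j\eta_j(E_{A,X}),\tag{8}$$

where $E_{A,X}$ is the set of super-spins that agree with $X$ on $A$. The terms with $|A|\le1$ do not depend on the messages.

We now define, in each regime, a closed class $\mathcal K$ of message laws that contains the point mass at $\phi$, together with an error term $\xi_a$.

**Unlocked case.** Let $\rho=k^{-(1+h_*)/2}$, so that $k\rho$ is a positive power of $k$. By permutation invariance, two given copies agree with $\phi$-probability at least $1/\binom y2$ (at least $1/2$ if $y=2$). They disagree with probability at least $\phi(\mathcal N)/\binom y2$. Both probabilities exceed $2\rho$.

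Let $\mathcal K$ be the class of laws with $\mathbb E\|\eta-\phi\|_1\le\rho$. In this class, each event $\{\sigma^s=\tau,\sigma^t=\tau'\}$ with $s\neq t$ has mean probability at most $(1-\rho)/2$. Put

$$\xi_a=\sum_{s<t}\sum_{\tau,\tau'}\prod_j\eta_j(\sigma^s=\tau,\sigma^t=\tau').$$

The Bonferroni inequalities give

$$1-y\epsilon\le u_a(X)\le1-y\epsilon+\xi_a,\qquad \mathbb E\xi_a\le C\epsilon\, e^{-\rho(k-1)}.\tag{9}$$

**Locked case.** Let $\mathcal K$ be the class of laws with $\mathbb E\eta(\mathcal N)\le4\phi(\mathcal N)=k^{-h_*+o(1)}$. Put $\xi_a=y\epsilon\sum_j\eta_j(\mathcal N)$. If copy $s$ equals $\tau$ on all children and copy $1$ does not, then some child lies in $\mathcal N$. A union bound over $s$ and over this child gives

$$Q_a(\text{some copy equals }\tau\text{ on all children})\le\epsilon+\xi_a.\tag{10}$$

In both cases $\mathbb E\xi_a=o(\epsilon)$ and $d\,\mathbb E\xi_a=o(1)$.

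**Lemma 1.** *The map (3) preserves $\mathcal K$ and is a contraction on it for the $L^1$ Wasserstein distance. In particular, the free solution exists and lies in $\mathcal K$.*

*Proof.* If $\eta\propto\phi e^{H}$ and $\eta'\propto\phi e^{H'}$, let $\eta_x\propto\phi e^{(1-x)H+xH'}$. Differentiating in $x$ gives, for any constant $r$,

$$\|\eta-\eta'\|_1\le2\sup_{0\le x\le1}\sum_X\eta_x(X)\,|H(X)-H'(X)-r|.\tag{11}$$

*Invariance.* In the unlocked case, (9) and (11) give $\mathbb E\|\eta-\phi\|_1\le4d\,\mathbb E\xi_a\le\rho$.

In the locked case, let $\mathbf 1=(1,\dots,1)$. By (10), $u_a(X)/u_a(\mathbf 1)\le1+2\xi_a$, so

$$\eta(\mathcal N)\le2\phi(\mathcal N)\prod_a(1+2\xi_a).$$

By (7), the mean of the right side is at most $4\phi(\mathcal N)$.

*Contraction.* Couple two laws in $\mathcal K$ so that $\mathbb E\|\eta_j-\eta_j'\|_1=\Delta$, and apply (3) to both on the same tree. Let $D_a=\max_X|u_a(X)-u_a'(X)|$. Telescoping the products in (8) gives $\mathbb ED_a\le Ck\epsilon\Delta$. In the unlocked case this bound gains a factor $(1-\rho)^{k-2}$.

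We have $|H-H'|\le2\sum_aD_a$. In the unlocked case, (11) with $r=0$ therefore gives the contraction factor $Cck(1-\rho)^{k-2}=o(1)$.

In the locked case choose $r=H(\mathbf 1)-H'(\mathbf 1)$, so that only $X\in\mathcal N$ contributes to (11). As above, $\eta_x(\mathcal N)\le2\phi(\mathcal N)\prod_a(1+2\xi_a+2\xi'_a)$. Since $\xi_a,\xi'_a\le yk\epsilon$, the mean of (11) is at most

$$C\phi(\mathcal N)\,d\,\mathbb E[D_a]\,e^{2d\,\mathbb E(\xi_a+\xi'_a)}\le k^{1-h_*+o(1)}\Delta .$$

The Banach fixed-point theorem concludes the proof. ∎

## Appendix B: Proof of Theorem 1

### 1. Contraction of the information

**Lemma 2.** *For every $\phi$ and every RS solution,*

$$I_{\ell+1}\le Cck\,e^{-(k-2)(1-q_\ell)/2}\,I_\ell ,$$

*where $C$ depends only on $y$.*

*Proof.* Condition on $\mathcal E$. Let $O_a$ be the observations at depth $\ell+1$ below the child clause $a$. They are independent given $X_o$, so the information they carry about $X_o$ is at most $\sum_aI(X_o;O_a)$.

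Take as reference the law under which the subtrees of the children of $a$ are sampled independently. Given $X_o=X$, the density of $O_a$ with respect to this law is $U_a(X)/u_a(X)$. Here $U_a$ is the expression (8) with each $\eta_j$ replaced by the posterior $\pi_j$ of child $j$.

Mutual information is at most the mean relative entropy to any reference law, and relative entropy is at most the $\chi^2$ divergence. Therefore

$$I(X_o;O_a)\le4\sum_X\operatorname{Var}U_a(X)\le C\sum_X\sum_{A\ne\emptyset}\operatorname{Var}\prod_j\pi_j(E_{A,X}),$$

where variances are taken under the reference law. Averaged over the environment, the last variance equals, with $E=E_{A,X}$,

$$\big(\mathbb E\,\pi_\ell(E)^2\big)^{k-1}-\big(\mathbb E\,\eta(E)^2\big)^{k-1}\le k\,\big(\mathbb E\,\pi_\ell(E)^2\big)^{k-2}\,\mathbb E\big(\pi_\ell(E)-\eta(E)\big)^2 .$$

By Pinsker's inequality, the last factor is at most $I_\ell/2$. The event $E$ fixes the spin of at least one copy, whose posterior mean is centered. Hence $\mathbb E\,\pi_\ell(E)^2\le(1+q_\ell)/4$.

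Summing over the clauses multiplies the bound by $d$, and

$$d\Big(\frac{1+q_\ell}4\Big)^{k-2}=2c\Big(\frac{1+q_\ell}2\Big)^{k-2}\le2c\,e^{-(k-2)(1-q_\ell)/2}.\qquad∎$$

If $1-q_\infty>3\ln k/k$, the factor in Lemma 2 is below $1/2$ for large $\ell$, and so $I_\infty=0$. This proves the dichotomy in Theorem 1(a). Since $q_\infty\le q_1$, non-reconstruction follows as soon as

$$1-q_1^s\ge k^{-1+b}\quad\text{for every }s.\tag{12}$$

### 2. Non-reconstruction

The quantity $1-q_1^s$ is the mean posterior variance of $\sigma_o^s$ given the children. By (4), $\pi_1(X)\propto\phi(X)\prod_a\Omega(X,\underline X_a)$.

*Arbitrary solution.* Suppose that in no child clause is any copy constant on the children. Then $\pi_1=\phi$ and the variance is $1$. Given $\mathcal E$ and $X_o$, each clause independently has such a constant copy with probability at most $y\epsilon/(1-y\epsilon)$. By (7), $1-q_1^s\ge k^{-y\kappa+o(1)}$. This gives (12) for $\kappa\le1/y-2b$ and completes the proof of part (a).

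*Free solution.* If $X$ and $X'$ differ in copy $s$, the posterior variance is at least $2\min(\pi_1(X),\pi_1(X'))$. Let $v_a$ be the $Q_a$-probability that clause $a$ is compatible with both $X$ and $X'$. By (4),

$$1-q_1^s\ge2\min(\phi(X),\phi(X'))\;\mathbb E\Big[z^{-1}\prod_av_a\Big].\tag{13}$$

In the unlocked case, take a maximizing pair in (5), permuted so that it differs in copy $s$, and write $m=m(X,X')$. Then $v_a\ge1-(y+m)\epsilon$, and $z\le\prod_a(1-y\epsilon+\xi_a)$ by (9). By (7), the right side of (13) is at least

$$k^{-\max(h(X),h(X'))-m\kappa+o(1)}=k^{-1+m(\kappa_*-\kappa)+o(1)} .$$

In the locked case, take $X=\mathbf 1$ and $X'=-\mathbf 1$. Then $v_a\ge1-2\epsilon-2\xi_a$ by (10), and $z\le\prod_a(1-\epsilon)$. The right side of (13) is at least $k^{-\kappa+o(1)}$.

In both cases (12) holds for $\kappa\le\kappa_*-2b$.

### 3. Reconstruction in the unlocked case

Let $\kappa\ge\kappa_*+2b$. By (5), for all $X\ne X'$,

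$$\max(h(X),h(X'))+\kappa\,m(X,X')\ge1+2b.\tag{14}$$

We construct, by induction on $\ell$, an estimator $\hat X_o$ with error probability at most $\delta=k^{-1-b}$ and such that the law of $(X_o,\hat X_o)$ is flip-invariant. This gives $q_\infty\ge1-4\delta$. At $\ell=0$ the root is observed.

For the induction step, let $V_a(X)$ be the number of copies in which clause $a$ is violated when the root is $X$ and the children take their estimated values. Put $\theta=k^{-b/(2y)}$. Let $\hat X_o$ maximize $\phi(X)\prod_a\theta^{V_a(X)}$, with ties broken uniformly at random.

Fix $X\ne X'$ and $\nu\in(0,1]$. Write $m=m(X,X')$ and $\psi_a=\theta^{\nu(V_a(X')-V_a(X))}$. The output can be $X'$ only if $(\phi(X')/\phi(X))^\nu\prod_a\psi_a\ge1$. Using (4) and $z\ge\prod_a(1-y\epsilon)$, we obtain

$$\mathbb P(X_o=X,\hat X_o=X')\le\phi(X)^{1-\nu}\phi(X')^{\nu}\;\mathbb E_Q\prod_a\frac{\Omega(X,\underline X_a)\,\psi_a}{1-y\epsilon}.\tag{15}$$

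Under $\mathbb E_Q$ the subtrees of all children, with their environments, spins and estimates, are independent.

Call a clause *misread* if, for some copy and some sign, exactly one of the true and estimated strings of children is constantly equal to that sign. Every true or estimated spin is unbiased. A union bound over the copy, the sign and an erroneous child therefore gives

$$\mathbb P_Q(\text{misread})\le Ck\delta\epsilon=Ck^{-b}\epsilon .$$

On a misread clause, $\psi_a\le\theta^{-y}=k^{b/2}$. On a correctly read clause compatible with $X$, we have $\psi_a\le1$. If that clause is also incompatible with $X'$, then $\psi_a\le\theta^\nu=o(1)$.

A clause is compatible with $X$ and incompatible with $X'$ whenever one of the $m$ differing copies $s$ equals $-\sigma^s$ on all children and no other copy is constant on them. This has probability at least $m\epsilon-2\,\mathbb E\xi_a$. Combining these estimates with (9),

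$$\mathbb E_Q[\Omega(X,\underline X_a)\psi_a]\le1-y\epsilon-m\epsilon+o(\epsilon).$$

By (7), the expectation in (15) is at most $k^{-m\kappa+o(1)}$.

Take $\nu=1$ if $h(X')\ge h(X)$. Otherwise take a fixed $\nu>0$ with $\nu\max h\le b/2$. By (14), the bound (15) is at most $k^{-1-3b/2+o(1)}$. The sum over the fewer than $4^y$ pairs is below $\delta$, which closes the induction.

### 4. Reconstruction in the locked case

Let $\kappa\ge1+2b$. Decreasing $b$ if necessary, we may assume $\mathbb E\eta(\mathcal N)\le\delta=k^{-1-b}$.

Call the vertices at depth $\ell$ *forced*. Call a higher vertex forced if it has a child clause whose children are all forced and share the same value of $\sigma^1$. The observations determine which vertices are forced, and their values of $\sigma^1$. Let $r_\ell$ be the probability that the root is not forced.

Given $\mathcal E$ and $X_o=\pm\mathbf 1$, the child clauses force the root independently. Each does so with probability at least the probability, for independent subtrees, that all its children are forced and equal to $-X_o$. By flip symmetry, the mean of this lower bound is at least $\epsilon(1-r_\ell-\delta)^{k-1}$. Hence, by (7),

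$$r_{\ell+1}\le\delta+\exp\big(-c\,(1-r_\ell-\delta)^{k-1}\big).$$

Starting from $r_0=0$, induction gives $r_\ell\le2\delta$ for all $\ell$. Thus $q_\infty\ge1-2\delta$, and Theorem 1 is proved. ∎

## Appendix C: Proof of Theorem 2

Keep $\rho$ from Appendix A, and let $R=3+\max h$, so that $\phi\ge k^{-R}$. Let $\hat\phi$ be the empirical law of the super-spins of $\underline X$. Call $\underline X$ *typical* if $\|\hat\phi-\phi\|_\infty\le k^{-R}$. Call a solution $\underline X$ *good* if it is typical and

$$\mu\big(\{\underline X':\delta N\le\operatorname{dist}(\underline X,\underline X')\le2\delta N\}\big)\le e^{-\delta N}\mu(\underline X).\tag{16}$$

We show that the other solutions carry exponentially little mass.

### 1. Lower bound on $Z$

Let $\mathcal S$ be the set of bicolorings of $G$. Coja-Oghlan and Zdeborová [16, Theorem 1.1] proved that, for large $k$ and $\alpha<2^{k-1}\ln2-\ln2$, with high probability

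$$\ln|\mathcal S|=N\ln2+M\ln(1-\epsilon)+o(N).$$

Their hyperedges are distinct, which holds in our ensemble with high probability.

Since $\phi$ is attractive, under $\phi^{\otimes N}$ the $y$ copies are i.i.d. given a random product measure $\varpi$ on $\{\pm1\}^N$. The mean of $\varpi$ is uniform. By Jensen's inequality, with high probability,

$$Z=\mathbb E_\varpi\big[\varpi(\mathcal S)^y\big]\ge\big(2^{-N}|\mathcal S|\big)^y\ge(1-y\epsilon)^Me^{-o(N)}.\tag{17}$$

Let $Z_{\rm bad}$ be the contribution to $Z$ of the solutions that are not good. By (17) and Markov's inequality, it suffices to prove

$$\mathbb EZ_{\rm bad}\le(1-y\epsilon)^Me^{-c_kN}\quad\text{for some }c_k>0.\tag{18}$$

For this purpose we draw the clauses as independent uniform ordered $k$-tuples, allowing repeated vertices. Conditioning on no repetition recovers $G$ and costs a factor bounded in $N$.

### 2. Reduction to a planted instance

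Let $p_{\rm sat}$ be the probability that $\underline X$ satisfies a random clause. Let $\mathbb P_{\underline X}$ be the law of the instance conditioned on $\underline X$ being a solution. Then

$$\mathbb EZ_{\rm bad}=\sum_{\underline X}\phi^{\otimes N}(\underline X)\,p_{\rm sat}^M\,\mathbb P_{\underline X}(\underline X\text{ is not good}).$$

First consider configurations in which two copies agree, or disagree, on fewer than $\rho N$ sites. By Chernoff's bound their total $\phi^{\otimes N}$-mass is at most $Ce^{-\rho N/4}$. They satisfy the bound (18), because $(1-y\epsilon)^M\ge e^{-2ycN/k}$ and $c/k=o(\rho)$.

For any other configuration and any $s\ne t$,

$$\hat\phi(\sigma^s=\tau)+\hat\phi(\sigma^t=\tau')\ge2\hat\phi(\sigma^s=\tau,\sigma^t=\tau')+\rho .$$

The joint frequency is therefore at most $1-\rho/2$ times the larger marginal. Let $A_s$ be the event that a random clause is monochromatic in copy $s$. It follows that

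$$\mathbb P(A_s\cap A_t)\le4e^{-k\rho/2}\big(\mathbb P(A_s)+\mathbb P(A_t)\big).$$

Convexity gives $\mathbb P(A_s)\ge\epsilon$. By Bonferroni's inequality, $1-p_{\rm sat}\ge y\epsilon(1-4ye^{-k\rho/2})$, and hence

$$p_{\rm sat}^M\le(1-y\epsilon)^Me^{\zeta N},$$

where $\zeta=Ce^{-k\rho/2}$ is smaller than every inverse power of $k$.

By Hoeffding's inequality, atypical configurations have $\phi^{\otimes N}$-mass at most $Ce^{-2Nk^{-2R}}$, so they also satisfy (18). It remains to show, uniformly over typical $\underline X$, that (16) fails with $\mathbb P_{\underline X}$-probability at most $\exp(-Nk^{-C})$ for large $N$.

### 3. Two properties of the planted instance

Fix a typical $\underline X$. Then $\hat\phi\le2\phi$, each copy is balanced up to $O(k^{-3})$, and each two-copy pattern has frequency at most $(1-\rho)/2$. At the cost of a factor $O(\sqrt N)$ in probability, let each satisfied tuple appear an independent Poisson number of times, with mean $M/(N^kp_{\rm sat})$.

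A clause *supports* $(i,s)$ if $i$ occupies one position and all other positions have spin $-\sigma_i^s$ in copy $s$. There are $(1+o(1))k\epsilon N^{k-1}$ tuples of this form.

Suppose such a tuple is violated in another copy, or supports a variable in another copy. Then at least $k-2$ of its other positions share one two-copy pattern. This happens for a fraction at most $Ck(1-\rho)^{k-2}=o(1)$ of the tuples.

Let $n_{i,s}$ count the clauses that support $(i,s)$ and no other pair. These counts are independent Poisson variables with means $(1+o(1))c$. Define the constants

$$L=12/b,\qquad\vartheta=\frac b{8(R+3)},\qquad L'=\lceil L/\vartheta\rceil .$$

**(P1) Few sites can be changed easily.** For $U\ne V$, let $W_{UV}$ be the set of sites $i$ with $X_i=U$ and $n_{i,s}\le L'$ for every copy $s$ in which $U$ and $V$ differ. Each of these conditions on $n_{i,s}$ has probability $k^{-\kappa+o(1)}$, independently. By Chernoff's bound, outside an event of probability $\exp(-Nk^{-C})$,

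$$|W_{UV}|\le N\phi(U)\,k^{-\kappa m(U,V)+o(1)}\quad\text{for all }U\ne V .$$

**(P2) Small sets contain few supports.** Fix a set $T$ of at most $2\delta N$ sites. Count the clauses that support some $(i,s)$ with $i\in T$ and have a second position in $T$. This count is Poisson, with mean at most

$$CMk^2\delta^2\epsilon\le Cck^{-b}\,\delta N .$$

It exceeds $L\delta N$ with probability at most $k^{-bL\delta N/2}=k^{-6\delta N}$. There are at most $(e/2\delta)^{2\delta N}\le k^{5\delta N}$ choices of $T$. Outside an event of probability $k^{-\delta N}$, the count is therefore at most $L\delta N$ for every $T$.

### 4. The barrier

Assume (P1) and (P2). Let $\underline X'$ be a solution that differs from $\underline X$ on a set $T$ with $\delta N\le|T|\le2\delta N$. Its relative weight is

$$\frac{\mu(\underline X')}{\mu(\underline X)}=\prod_{i\in T}\frac{\phi(X'_i)}{\phi(X_i)} .$$

If $\sigma_i^s$ is flipped, every clause supporting $(i,s)$ must have a second position in $T$. By (P2), at most $L\delta N/L'\le\vartheta\delta N$ sites of $T$ are *exceptional*, meaning that $i\notin W_{X_iX'_i}$. At least $\delta N/2$ sites of $T$ are not exceptional.

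The sum of the weights over the exceptional sites and their new values is at most

$$\Big(\frac{e\,2^yk^R}{\vartheta\delta}\Big)^{\vartheta\delta N}\le k^{(R+3)\vartheta\delta N}=k^{b\delta N/8}.$$

For the other sites, insert a factor $k^{b/2}$ per changed site. Their total weight is then bounded by

$$k^{-b\delta N/4}\prod_{U\ne V}\Big(1+k^{b/2}\frac{\phi(V)}{\phi(U)}\Big)^{|W_{UV}|}.$$

If $\phi(V)\le\phi(U)$, use $\ln(1+x)\le x$. Otherwise bound the logarithm of the bracket by $C\ln k$. By (P1) and (14), the logarithm of each factor in the product is at most

$$N\min(\phi(U),\phi(V))\,k^{b/2-\kappa m(U,V)+o(1)}\le Nk^{-1-3b/2+o(1)}=\delta N\,k^{-b/2+o(1)} .$$

The total relative weight of all such $\underline X'$ is thus at most $k^{-b\delta N/8}e^{\delta N}\le e^{-\delta N}$. This proves (16), and hence (18).

### 5. Clusters and dynamics

Two good configurations cannot be at a distance in $[\delta N,2\delta N]$, since by (16) each would be strictly lighter than the other. Being at distance less than $\delta N$ is therefore an equivalence relation on good configurations. Its classes are the clusters, and properties 2 and 3 follow.

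Since $\max\phi\le1/2$, Hoeffding's inequality bounds the $\phi^{\otimes N}$-mass of a ball of radius $\delta N$ by $e^{-N/3}$. Together with (17) and (18), this gives property 1.

If a transition matrix $\mathsf P$ preserves $\mu$, then $\mathsf P^t(\underline X,\underline X')\le\mu(\underline X')/\mu(\underline X)$ for every $t$. To reach distance $\delta N$ from a good $\underline X$, the chain must visit the shell in (16). At any given time this has probability at most $e^{-\delta N}$. A union bound over time gives property 4. ∎

## Appendix D: Proof of Theorem 3

Write $n=k-1$, $p_0=e^\gamma/(1+e^\gamma)$ and $\bar P=\prod_j(1-p_j)$. By (8), equation (3) becomes

$$\ln\frac p{1-p}=\gamma+\sum_a\ln\frac{1-2\epsilon+\epsilon P_a}{1-2\epsilon+\epsilon\bar P_a}.\tag{19}$$

Each summand is bounded, increases with every $p_j$, and is nonnegative when all $p_j\ge1/2$. The iteration from $p_0$ therefore increases to a limit with values in $[p_0,1)$. This limit is the free solution.

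### 1. An inequality for one clause

**Lemma 3.** *The function $F=\sum_j\ln(\lambda_j/\lambda_0)$ is nonnegative on $[1/2,1]^n$ and positive away from the vertices of this cube.*

*Proof.* Since $\lambda_0=\epsilon/(1-\epsilon)$,

$$F=\sum_j\ln(2p_j-P)-n\ln D,\qquad D=\frac{1-2\epsilon+\epsilon P}{1-\epsilon}\le1 .$$

Regard $F$ as a function of $\ln p_1$. The term $j=1$ is affine, the terms $j\ne1$ are strictly concave, and $-n\ln D$ is concave. The same holds in each coordinate, so it suffices to check that $F\ge0$ at the vertices.

At a vertex with $m$ coordinates equal to $1/2$,

$$e^F=(1-2^{-m})^m(2-2^{-m})^{n-m}/D^n .$$

This equals $1$ for $m=0$ and for $m=n$. For $1\le m<n$, the numerator is at least

- $9/8$ if $m=1$ and $n\ge3$;
- $441/256$ if $m=2$ and $n\ge4$;
- $(1-m2^{-m})\cdot15/8\ge75/64$ if $m\ge3$.

The two remaining cases are $(n,m)=(2,1)$, where $3/4>(5/6)^2$, and $(n,m)=(3,2)$, where $63/64>(25/28)^3$. ∎

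By exchangeability, $\ln(\Lambda/\lambda_0)=\mathbb EF/n$. With probability $e^{-dn}$, none of the $n$ children has a child clause, and then all $p_j=p_0$. Hence

$$\ln(\Lambda/\lambda_0)\ge n^{-1}e^{-dn}F(p_0,\dots,p_0)>0.\tag{20}$$

This bound is uniform for $\alpha\le\alpha_0$. So the condition $k(k-1)\alpha\Lambda^2>1$ holds throughout a left neighborhood of $\alpha_0$. It remains to prove that this condition implies reconstruction.

### 2. The estimator

Let $w=(\sigma^1+\sigma^2)/2$, and let $j$ be a child of $i$ in clause $a$. Inclusion–exclusion shows that $\sum_{\underline X_a}w_j\,\Omega(X_i,\underline X_a)Q_a(\underline X_a)$ equals $-2\epsilon p_j+\epsilon P$ for $X_i=(+,+)$. For $X_i=(+,-)$ it equals $-\epsilon p_j+\epsilon p_j=0$. By flip symmetry,

$$\mathbb E[w_j\mid X_i,\mathcal E]=-\lambda_jw_i.\tag{21}$$

Let $B=dn$ be the mean number of children of a vertex. Assume $B\Lambda^2>1$, and choose $\theta<\Lambda$ with $B\theta^2>1$. Let $\Pi_v$ be the product of the $\lambda$'s along the path from the root to $v$. Call $v$ *regular* if $\Pi_x\ge c_0\theta^{|x|}$ at every vertex $x$ of this path, where $|x|$ is the depth of $x$.

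We claim that, for a suitable $c_0>0$ and every $\ell$,

$$\mathbb E\,\#\{v:|v|=\ell,\ v\text{ regular}\}\ge B^\ell/2.\tag{22}$$

By Poisson size-biasing, the left side is $B^\ell$ times the probability that a marked path of length $\ell$ is regular. In this marked tree, each non-final vertex of the path has one extra clause, which contains the next vertex. All other clauses and subtrees are independent and have their usual law.

By (19), deleting the extra clause of a path vertex lowers its message $p$. The messages obtained in this way are independent and have the law of the free solution. Moreover, by (6), $\lambda_j$ increases with $p_j$ when the messages of the siblings are fixed. The $\lambda$'s along the path therefore dominate i.i.d. copies of $\lambda_1$. Since $\mathbb E\ln\lambda_1>\ln\theta$, the strong law of large numbers gives (22) for small $c_0$.

Now set

$$Y_\ell=(-B)^{-\ell}\sum_{|v|=\ell,\ v\text{ regular}}\frac{w_v}{\Pi_v}.$$

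This is a function of $\mathcal E$ and the super-spins at depth $\ell$. By (21), (22) and $\mathbb E[w_o^2\mid\mathcal E]=p_o\ge1/2$, we have $\mathbb E[w_oY_\ell]\ge1/4$.

Suppose the paths to two regular vertices $v\ne v'$ separate at depth $m$, through children $j$ and $j'$. Applying (21) below $j$ and $j'$ gives

$$\frac{|\mathbb E[w_vw_{v'}\mid\mathcal E]|}{\Pi_v\Pi_{v'}}\le\frac1{\Pi_j\Pi_{j'}}\le c_0^{-2}\theta^{-2(m+1)} .$$

The expected number of pairs separating at depth $m$ is at most $C'B^{2\ell-m}$, with $C'$ independent of $\ell$ and $m$. The diagonal terms obey the same bounds with $m=\ell$. Therefore

$$\mathbb EY_\ell^2\le C''\sum_{m\ge0}(B\theta^2)^{-m}<\infty$$

uniformly in $\ell$. By the Cauchy–Schwarz inequality,

$$q_\ell\ge\mathbb E\Big(\sum_X\pi_\ell(X)\,w\Big)^2\ge\frac{(\mathbb E[w_oY_\ell])^2}{\mathbb EY_\ell^2},$$

which is bounded away from zero. Reconstruction holds, and with (20) this gives $\alpha_d(\gamma)<\alpha_0$. ∎
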